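# Meromorphic continuation on even asymptotically hyperbolic manifolds by doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the resolvent of the Laplacian on an even asymptotically hyperbolic manifold continues meromorphically to $\mathbb C$ with poles of finite rank. On the double of the manifold, the conjugated Laplacian is a smooth elliptic operator plus a multiple of $y^{-1}\partial_y$. On even functions of high Sobolev regularity, Hardy's inequality lets us absorb this singular term, so ordinary elliptic theory applies. One energy identity then gives the Fredholm and invertibility theorems for Vasy's extended operator, for every real Sobolev order above the threshold.

## 1. Introduction

### 1.1. The theorems

Let $\overline M$ be a compact manifold of dimension $n+1$, with interior $M$ and boundary $Y\neq\emptyset$. Let $g$ be an *even asymptotically hyperbolic* metric on $M$. This means that there are a boundary defining function $\rho$ and an identification $\{\rho\le1\}\simeq[0,1]\times Y$ in which
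$$g=\frac{d\rho^2+h(\rho^2)}{\rho^2},$$
where $h(x)$, $0\le x\le1$, is a smooth family of metrics on $Y$. Put
$$Q(\zeta)=-\Delta_g-\zeta(n-\zeta),\qquad \Omega=\{\zeta:\ \operatorname{Re}\zeta>\tfrac n2,\ \ \zeta(n-\zeta)\notin\operatorname{Spec}(-\Delta_g)\}.$$
The set $\Omega$ contains $\{\operatorname{Re}\zeta>n\}$. For $\zeta\in\Omega$, let $R(\zeta)$ be the inverse of $Q(\zeta)$ on $L^2(M,d\mathrm{vol}_g)$.

Write $\dot C^\infty(M)$ for the smooth functions on $\overline M$ that vanish to infinite order at $Y$. A family of operators is *finitely meromorphic* if it is meromorphic and its singular Laurent coefficients have finite rank.

**Theorem 1.** *The family $R(\zeta):\dot C^\infty(M)\to C^\infty(M)$ continues from $\operatorname{Re}\zeta>n$ to a finitely meromorphic family on $\mathbb C$.*

Following Vasy, we study
$$P(\zeta)=\rho^{-\zeta-2}Q(\zeta)\rho^{\zeta}. \tag{1}$$
Throughout the paper,
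$$x=\rho^2,\qquad \sigma=\zeta-\tfrac n2,\qquad \beta=2\sigma+1,\qquad \gamma=\partial_x\log\det h(x).$$
Let $\bar g=\rho^2g$, and let $\nabla\rho$ be the $\bar g$-gradient of $\rho$, acting as a vector field. From $\Delta_g=\rho^2\Delta_{\bar g}-(n-1)\rho\nabla\rho$ we get
$$P(\zeta)=-\Delta_{\bar g}-\beta\rho^{-1}\nabla\rho+V_\zeta,\qquad 
V_\zeta=-\zeta\,\frac{\Delta_{\bar g}\rho}{\rho}+\zeta(n-\zeta)\frac{|d\rho|_{\bar g}^2-1}{\rho^2}. \tag{2}$$
In the collar, $|d\rho|_{\bar g}=1$ and $\Delta_{\bar g}\rho=\rho\gamma$. There we have $V_\zeta=-\zeta\gamma$ and
$$\begin{aligned}P(\zeta)&=-\partial_\rho^2-\beta\rho^{-1}\partial_\rho-\Delta_h-\gamma(\rho\partial_\rho+\zeta)\\
&=-4x\partial_x^2-4(1+\sigma)\partial_x-\Delta_h-\gamma(2x\partial_x+\zeta).\end{aligned}\tag{3}$$

Form a compact manifold with boundary $X\supset M$ by enlarging the collar $(0,1]_x\times Y$ to $[-1,1]_x\times Y$. Extend $h(x)$ to any smooth family of metrics for $x\in[-1,1]$. The second line of (3) then extends $P(\zeta)$ to $X$. For $s\in\mathbb R$, put
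$$\mathscr Y_s=\bar H^s(X^\circ),\qquad \mathscr X_s=\{u\in\mathscr Y_{s+1}:P(\tfrac n2)u\in\mathscr Y_s\}.$$
Here $\bar H^s$ denotes restrictions of $H^s$ distributions on a larger manifold, and $\mathscr X_s$ has the graph norm. Since $P(\zeta)-P(\frac n2)$ has order one, $P(\zeta):\mathscr X_s\to\mathscr Y_s$ is an entire family.

**Theorem 2.** *Let $s\in\mathbb R$. In the half-plane $\operatorname{Re}\sigma>-s-\frac12$, the operator $P(\zeta):\mathscr X_s\to\mathscr Y_s$ is Fredholm of index zero and its inverse is finitely meromorphic. It is invertible at every point of $\Omega$ in this half-plane.*

Theorem 1 is [Zw, Theorem 1]. With $\lambda=i\sigma$, Theorem 2 is [Zw, Theorems 2 and 3]. Our definition (1) is [Zw, (2.2)]. The expanded formula (2.3) in the arXiv version of [Zw] has $\frac{n-1}2$ in its zeroth-order term, where this definition gives $\frac n2$.

### 1.2. Previous proofs

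Theorem 1 is due to Mazzeo and Melrose [MM] and Guillarmou [G]. Their proof constructs a parametrix on a blow-up of $\overline M\times\overline M$.

Vasy [V1, V2] introduced the extension across $x=0$ and its Fredholm theory, based on propagation of singularities and Melrose's radial point estimates [Me]. Zworski [Zw] simplified this method and obtained Theorem 2; see also [DZ, Chapter 5]. His proof uses radial source and sink estimates, propagation of singularities and hyperbolic estimates. For invertibility it also uses conormal regularity and a Mellin transform expansion.

Warnick [W] gave a physical-space approach in Sobolev spaces of integer order. It combines Killing and redshift energy estimates, commuted systems of equations and an adjoint problem. The proofs in [Zw] and [W] are the simplest ones I know of.

### 1.3. What is new

The statements are known. The contribution is their proofs.

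* **Theorem 1 is reduced to ordinary elliptic theory on a closed manifold (§2).** The only additional estimate is Hardy's inequality. The index is found at $\beta=0$, where the singular term disappears. The proof uses no pseudodifferential operators, parametrix, hyperbolic estimates, adjoint problem or asymptotic expansions.
* **Theorem 2 follows from §2 and one energy identity (§3).** Conjugation by a single multiplier reduces every real $s$ to $s=0$. The proof uses no microlocal cutoffs, sharp Gårding inequality, propagation of singularities, estimate for the adjoint or Mellin transform.

Several ingredients have precedents. Bolley, Camus and Hanouzet [BC, BCH] proved estimates like Lemma 3 for a class of degenerate elliptic operators, using Fuchsian ordinary differential equations. Zuily [Zu] observed that $\rho P(\zeta)$ belongs to that class and deduced analyticity of radiation patterns. Formula (4) and the Hardy inequality in (5) appear in his account.

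The multiplier $\partial_x$ in §3, and the gain from commuting with it, are the redshift mechanism of Dafermos and Rodnianski, as used in [W]. Support-preserving reductions of order are classical [H, Appendix B.2].

### 1.4. Standard facts

We use interior elliptic estimates, the Sobolev and Rellich embedding theorems, and the invertibility of $1-\Delta:H^{k+2}\to H^k$ on a closed manifold. We also use the following two facts.

**(A) Uniqueness.** If $\zeta\in\Omega$, $v\in L^2(M,d\mathrm{vol}_g)$ and $Q(\zeta)v=0$ in distributions, then $v=0$. Indeed, $g$ is complete, so $\Delta_g$ is essentially self-adjoint on $C_c^\infty(M)$ [C].

**(B) Fredholm theory.** Let $\Phi(z)$ be a holomorphic family of bounded operators between two Banach spaces, with $z$ in a connected open subset of $\mathbb C$. Suppose that for each $z$ there are a constant $C$ and a compact operator $K$ such that
$$\|u\|\le C\|\Phi(z)u\|+\|Ku\|.$$
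Then each $\Phi(z)$ has closed range and finite-dimensional kernel. Its index, in $\mathbb Z\cup\{-\infty\}$, is independent of $z$ [H, §19.1]. If some $\Phi(z_0)$ is invertible, then $\Phi(z)^{-1}$ is finitely meromorphic [DZ, Appendix C].

On $\mathbb R\times Y$ we use the product of Lebesgue measure and $d\mathrm{vol}_{h(0)}$. Let $T=(1-\Delta_{h(0)})^{1/2}$. Take the Fourier transform on $\mathbb R$, with dual variable $\xi$, and expand in eigenfunctions of $T$, with eigenvalues $\tau\ge1$. The $H^r$ norm is then
$$\|u\|_r=\|(\xi^2+\tau^2)^{r/2}\hat u\|_{L^2}.$$
We also write $\|\cdot\|_r$ for Sobolev norms on compact manifolds. Constants may depend on $\zeta$ and on the Sobolev order.

## 2. Proof of Theorem 1

Let $N$ be the closed manifold obtained by gluing two copies of $\overline M$ along $Y$, with collar coordinate $y=\pm\rho$. Write $C^\infty_e$ and $H^k_e$ for the smooth and Sobolev functions on $N$ that are even under the exchange of the two copies. We identify even functions with their restrictions to $M$.

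In the collar, $\bar g=dy^2+h(y^2)$ and $V_\zeta=-\zeta\gamma(y^2,\cdot)$, so both extend smoothly and evenly to $N$. This is where evenness of the metric is used. By (2),
$$P(\zeta)=(-\Delta_{\bar g}+V_\zeta)-\beta S,$$
where the vector field $S=\rho^{-1}\nabla\rho$ is smooth away from $Y$ and equals $y^{-1}\partial_y$ in the collar.

If $u\in C_c^\infty(\mathbb R\times Y)$ is even in $y$, then $\partial_yu(0,\cdot)=0$, and hence
$$Su(y,\cdot)=\int_0^1(\partial_y^2u)(ty,\cdot)\,dt. \tag{4}$$
The substitution $y\mapsto ty$ multiplies the $L^2$ norm by $t^{-1/2}$, and each $y$-derivative contributes a factor $t\le 1$. For integers $k\geq0$, Minkowski's inequality therefore gives
$$\|Su\|_k\le2\|\partial_y^2u\|_k,\qquad \|\partial_y^kSu\|_0\le\frac1{k+\frac12}\,\|\partial_y^{k+2}u\|_0. \tag{5}$$
By the first inequality, $P(\zeta):H_e^{k+2}\to H_e^k$ is an entire family of bounded operators. The second is Hardy's inequality. Its constant tends to zero as $k\to\infty$, and this is what produces the continuation.

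**Lemma 3.** *If $|\beta|<k+\frac12$, then*
$$\|u\|_{k+2}\le C\big(\|P(\zeta)u\|_k+\|u\|_{k+1}\big),\qquad u\in H_e^{k+2}.$$

*Proof.* Write $P=P(\zeta)$. By density we may take $u$ smooth. Let $\chi\in C_c^\infty((-1,1)_y)$ be even and equal to $1$ near $0$. Then $[P,\chi]$ is a smooth first-order operator, and the interior elliptic estimate applies to $(1-\chi)u$. We may therefore assume that $u$ is supported in $\operatorname{supp}\chi\times Y$. Put
$$w=\partial_y^ku,\qquad m=\|\partial_y^2w\|_0,\qquad b=\|Pu\|_k+\|u\|_{k+1}.$$

The operator $P+\beta S$ is smooth and elliptic. Its elliptic estimate and the first inequality in (5) give
$$\|u\|_{k+2}\le C\big(b+\|\partial_y^2u\|_k\big).$$
Young's inequality on the Fourier side gives $\|\partial_y^2u\|_k\le\varepsilon\|u\|_{k+2}+C_\varepsilon m$. Hence
$$\|u\|_{k+2}\le C(b+m). \tag{6}$$

It remains to estimate $m$. The commutator $[\partial_y^k,\Delta_h]$ has order at most $k+1$, so (3) gives
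$$\|\partial_y^2w+\beta\,\partial_y^kSu+\Delta_hw\|_0\le Cb. \tag{7}$$
Integrating by parts once along $Y$ and once in $y$, we find
$$\langle\Delta_hw,\partial_y^2w\rangle=\int|d_Y\partial_yw|_h^2+O(\|w\|_1\|w\|_2).$$
The integral is nonnegative, and the error is $O(b\|u\|_{k+2})$. Pair the function in (7) with $\partial_y^2w$, take real parts, and use the second inequality in (5). This gives
$$\Big(1-\frac{|\beta|}{k+\frac12}\Big)m^2\le Cb\,\|u\|_{k+2}.$$
With (6) we obtain $\|u\|_{k+2}^2\le Cb^2+Cb\|u\|_{k+2}$, which proves the lemma. ∎

**Proposition 4.** *The operator $P(\zeta):C_e^\infty\to C_e^\infty$ is invertible for $\zeta\in\Omega$. Its inverse extends to a finitely meromorphic family on $\mathbb C$.*

*Proof.* By Lemma 3 and Rellich's theorem, (B) applies to $P(\zeta):H_e^{k+2}\to H_e^k$ on the disc
$$D_k=\{\zeta:|2\zeta-n+1|<k+\tfrac12\}.$$
At the centre of the disc, $\beta=0$. There $P(\zeta)$ is a compact perturbation of $1-\Delta_{\bar g}$, which is invertible and commutes with the reflection. Thus the index is zero throughout $D_k$.

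Let $\zeta\in\Omega\cap D_k$ and $u\in H_e^{k+2}$. The norms $\|u(y,\cdot)\|_{L^2(Y)}$ are bounded, and $d\mathrm{vol}_g=\rho^{-n-1}d\mathrm{vol}_{\bar g}$. Since $\operatorname{Re}\zeta>n/2$, it follows that
$$\rho^\zeta u\in L^2(M,d\mathrm{vol}_g). \tag{8}$$
If $P(\zeta)u=0$, then $Q(\zeta)\rho^\zeta u=0$, so $u=0$ by (A). Since the index is zero, $P(\zeta)$ is invertible.

For $k\ge n+1$ the disc $D_k$ meets $\{\operatorname{Re}\zeta>n\}$. By (B), $P(\zeta)^{-1}:H_e^k\to H_e^{k+2}$ is finitely meromorphic on $D_k$.

For $l>k$, the inverses at levels $k$ and $l$ agree on the dense subspace $H_e^l$ wherever both exist. Their Laurent coefficients therefore agree on $H^l_e$, and they have the same poles in $D_k$, with the same orders and ranks. The proposition follows because $\bigcup_kD_k=\mathbb C$ and $\bigcap_kH_e^k=C_e^\infty$. ∎

*Proof of Theorem 1.* Multiplication by $\rho^{-\zeta-2}$ is an entire family $\dot C^\infty(M)\to\dot C^\infty(M)\subset C_e^\infty$. Multiplication by $\rho^\zeta$ is an entire family $C_e^\infty\to C^\infty(M)$.

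For $\zeta\in\Omega$ and $f\in\dot C^\infty(M)$, the function $v=\rho^\zeta P(\zeta)^{-1}\rho^{-\zeta-2}f$ solves $Q(\zeta)v=f$, and it lies in $L^2$ by (8). By (A),
$$R(\zeta)f=\rho^\zeta P(\zeta)^{-1}\rho^{-\zeta-2}f. \tag{9}$$
By Proposition 4, the right side is the required continuation. ∎

## 3. Proof of Theorem 2

This section uses three more standard facts.

* The operator $T$ is a scalar elliptic pseudodifferential operator of order one on $Y$ [S]. In particular, $T^{-2}\in\Psi^{-2}(Y)$ and $[T,\Psi^0(Y)]\subset\Psi^0(Y)$.
* *Friedrichs' lemma* [DZ, Appendix E]. Let $D$ be a second-order differential operator with smooth coefficients on a manifold without boundary, and let $r\in\mathbb R$. If $u\in H^{r+1}_{\rm loc}$ and $Du\in H^r_{\rm loc}$, there are smooth $u_j$ with $u_j\to u$ in $H^{r+1}_{\rm loc}$ and $Du_j\to Du$ in $H^r_{\rm loc}$.
* The Cauchy problem for a strictly hyperbolic equation on $[a,b]\times Y$, with smooth coefficients and smooth data, has a unique smooth solution [H, §23.2].

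Let $J=(\det h(x)/\det h(0))^{1/4}$. Since $J\partial_xJ^{-1}=\partial_x-\gamma/4$, formula (3) becomes
$$\tfrac14JP(\zeta)J^{-1}=L_\sigma:=-x\partial_x^2-(1+\sigma)\partial_x+A(x), \tag{10}$$
where
$$4A(x)=-J\Delta_hJ^{-1}+x\partial_x\gamma+\tfrac14x\gamma^2+(1-\tfrac n2)\gamma.$$
For $|x|\le1$, the operator $A(x)$ has real coefficients, is symmetric on $L^2(Y,d\mathrm{vol}_{h(0)})$, and has positive definite principal symbol. Extend it to a smooth family of second-order differential operators on $Y$, compactly supported in $x\in\mathbb R$.

### 3.1. Reduction to $s=0$

Say that an operator on $\mathbb R\times Y$ has *order $m$* if it is bounded $H^{r+m}\to H^r$ for all real $r$. Call it *causal* if, for every $t$, it preserves the property of vanishing on $\{x>t\}$.

Put $\Lambda=T-\partial_x$. This is the multiplier $\tau-i\xi$, which has positive real part. Its principal powers $\Lambda^s$, $s\in\mathbb R$, are isometric isomorphisms $H^{r+s}\to H^r$.

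**Lemma 5.** *Every $\Lambda^s$ is causal. For each $s$ there is a causal operator $B$ of order $0$ such that, on compactly supported distributions,*
$$\Lambda^sL_\sigma=(L_{\sigma+s}+BT)\Lambda^s.$$

*Proof.* For $\mu\ge0$, let $K_\mu=(\Lambda+\mu)^{-1}$. Then
$$K_\mu v(x)=\int_0^\infty e^{-r(T+\mu)}v(x+r)\,dr,$$
so $K_\mu$ is causal. For $-1<s<0$,
$$\Lambda^s=c_s\int_0^\infty\mu^sK_\mu\,d\mu,\qquad c_s=-\frac{\sin\pi s}{\pi}. \tag{11}$$
These powers are therefore causal. Multiplying repeatedly by $\Lambda$ or by $\Lambda^{-1}=K_0$ gives causality for all $s$.

Consider smooth, compactly supported families $x\mapsto G(x)\in\Psi^0(Y)$. They are causal and bounded on $L^2(\mathbb R\times Y)$. This class is closed under adjoints and under
$$G\mapsto[\Lambda,G]=[T,G]-G'.$$
By induction its members are bounded on $H^j$ for all integers $j\ge0$. By duality and interpolation they have order $0$.

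Take $G=AT^{-2}$. We claim that
$$\Lambda^sG\Lambda^{-s}-G\quad\text{has order }-1. \tag{12}$$
Conjugation by powers of $\Lambda$ preserves orders, so the set of $s$ satisfying (12) is an additive group. It is thus enough to treat $-1<s<0$.

Put $G_1=[\Lambda,G]$ and $G_2=[\Lambda,G_1]$. Then
$$[K_\mu,G]=-K_\mu G_1K_\mu=-G_1K_\mu^2+K_\mu G_2K_\mu^2,$$
and (11) gives
$$[\Lambda^s,G]=sG_1\Lambda^{s-1}+c_s\int_0^\infty\mu^sK_\mu G_2K_\mu^2\,d\mu.$$
We have $\|K_\mu\|_{H^r\to H^{r+1}}\le1$ and $\|K_\mu\|_{H^r\to H^r}\le(1+\mu)^{-1}$. The last integral therefore converges in norm as an operator $H^r\to H^{r+2}$. So $[\Lambda^s,G]$ has order $s-1$, which proves (12).

Finally,
$$\Lambda^sx=x\Lambda^s-s\Lambda^{s-1},\qquad \Lambda^{-1}\partial_x^2=-\partial_x+\Lambda^{-1}\partial_xT.$$
Since $A=GT^2$ and $T$ commutes with $\Lambda$, the asserted identity holds with
$$B=s\Lambda^{-1}\partial_x+(\Lambda^sG\Lambda^{-s}-G)T.$$
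This operator is causal, and it has order $0$ by (12). ∎

### 3.2. The energy estimate

The error term in the next estimate is supported inside $M$. The estimate therefore gives both a closed range and uniqueness across $x=0$.

**Proposition 6.** *Suppose $\kappa:=s+\operatorname{Re}\sigma+\frac12>0$. There are $\psi\in C_c^\infty(M)$ and $C$ such that*
$$\|u\|_{\mathscr Y_{s+1}}\le C\big(\|P(\zeta)u\|_{\mathscr Y_s}+\|\psi u\|_{\mathscr Y_s}\big),\qquad u\in\mathscr X_s. \tag{13}$$

*Proof.* Let $\|v\|_{r,t}$ be the norm in $\bar H^r((t,\infty)\times Y)$, that is, the infimum of $\|V\|_r$ over all $V$ equal to $v$ on $\{x>t\}$. Causality gives
$$\|\Lambda^sv\|_{r,t}=\|v\|_{r+s,t},\qquad \|Bv\|_{0,t}\le C\|v\|_{0,t}, \tag{14}$$
with $C$ independent of $t$.

Write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(Y)$, and a prime for $\partial_x$. By reflection in $x=t$, the quantity $\|v\|_{1,t}^2$ is comparable to $\int_t^\infty(|v'|^2+|Tv|^2)\,dx$, uniformly in $t$.

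*Step 1: localization.* Choose a smooth function $\chi(x)$ equal to $1$ for $x\le\frac12$ and to $0$ for $x\ge\frac34$. Let $U\in H^{s+1}(\mathbb R\times Y)$ be compactly supported and equal to $J\chi u$ on $\{x>-1\}$. By (10), the number $F=\|L_\sigma U\|_{s,-1}$ is finite. Put
$$v=\Lambda^sU,\qquad f=L_{\sigma+s}v,\qquad p(t)=\int_t^1|v'|^2dx,\qquad q(t)=\int_t^1|Tv|^2dx.$$
Then $v\in H^1$, and $v=0$ for $x>\frac34$. By Lemma 5, $f=\Lambda^sL_\sigma U-BTv$. Hence (14) gives
$$\int_t^1|f|^2dx\le2F^2+Cq(t),\qquad -1\le t\le1. \tag{15}$$

*Step 2: the energy identity.* Choose $c_0,c_1>0$ such that $((A(x)+c_1)w,w)\ge c_0|Tw|^2$ for $-1\le x\le1$ and $w\in H^1(Y)$. Define
$$E(x)=-x|v'|^2+((A+c_1)v,v).$$
Then
$$E'=2\kappa|v'|^2+2\operatorname{Re}(f+c_1v,v')+(A'v,v). \tag{16}$$
For smooth $v$, this follows by differentiating and substituting $-xv''+Av=f+(1+\sigma+s)v'$. By Friedrichs' lemma it holds in distributions on $(-1,1)$ for our $v$, with $A$ and $A'$ read as quadratic forms on $H^1(Y)$. The right side is integrable, so $E$ has an absolutely continuous representative, and $E(1)=0$.

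By (16), $E'\ge\kappa|v'|^2-C|f|^2-C|Tv|^2$. Integrate from $t$ to $1$. Using (15) and $E(t)\ge-t|v'(t)|^2-c_0q'(t)$, we obtain
$$-c_0q'(t)-C_1q(t)+\kappa p(t)-t|v'(t)|^2\le CF^2$$
for some constant $C_1$ and almost every $t\in(-1,1)$.

Multiply by $e^{C_1t/c_0}$ and integrate over $(-1,1)$. The first two terms contribute $c_0e^{-C_1/c_0}q(-1)$, so
$$q(-1)+\int_{-1}^1p(t)\,dt+\int_{-1}^0(-t)|v'|^2dt\le CF^2+C\int_0^1t|v'|^2dt.$$
Since $\int_{-1}^1p\,dt=\int_{-1}^1(1+t)|v'|^2dt$, the left side is at least $q(-1)+p(-1)$. Splitting the last integral at $\delta\in(0,\frac12)$ gives
$$\|v\|_{1,-1}^2\le CF^2+C\delta\|v\|_{1,-1}^2+C\|v\|_{1,\delta}^2,$$
with $C$ independent of $\delta$. Fix $\delta$ small enough to absorb the middle term. By (14),
$$\|U\|_{s+1,-1}\le C\big(F+\|U\|_{s+1,\delta}\big). \tag{17}$$

*Step 3: return to $X$.* On $\{x>-1\}$ we have $4L_\sigma U=J\chi P(\zeta)u+J[P(\zeta),\chi]u$. The three quantities
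$$\|[P(\zeta),\chi]u\|_{\mathscr Y_s},\qquad \|U\|_{s+1,\delta},\qquad\|(1-\chi)u\|_{\mathscr Y_{s+1}}$$
are controlled by the $H^{s+1}$ norm of $u$ near the compact set $\{x\ge\delta\}\subset M$, where $P(\zeta)$ is elliptic. Take $\psi=1$ on $\{x\ge\delta/2\}$. The interior elliptic estimate bounds all three by the right side of (13), so (17) implies (13). ∎

### 3.3. Invertibility

The map $u\mapsto\psi u$ is compact from $\mathscr X_s$ to $\mathscr Y_s$. By Proposition 6, fact (B) applies on the half-plane $\operatorname{Re}\sigma>-s-\frac12$. This half-plane meets $\Omega$. To prove Theorem 2, it therefore suffices to show that $P=P(\zeta):\mathscr X_s\to\mathscr Y_s$ is bijective for each $\zeta\in\Omega$ in the half-plane. Fix such a $\zeta$.

By (4), the operator $\partial_x=\frac12y^{-1}\partial_y$ preserves smooth even functions in the collar. These functions are thus smooth in $x$ up to $x=0$, and so they extend smoothly to $x<0$. It follows that $C_e^\infty$ and $C^\infty(X)$ have the same restrictions to $M$. Proposition 4 now gives:
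$$\text{for every }f\in C^\infty(X)\text{ there is }w\in C^\infty(X)\text{ with }Pw=f\text{ on }M. \tag{18}$$

**Surjectivity.** The range is closed and $C^\infty(X)$ is dense in $\mathscr Y_s$. So it suffices to show that every $f\in C^\infty(X)$ lies in the closure of the range. By (18), we may assume that $f=0$ for $x\ge0$.

The translates $f_\varepsilon(x,\cdot)=f(x+\varepsilon,\cdot)$ vanish for $x\ge-\varepsilon$ and converge to $f$ in $C^\infty(X)$ as $\varepsilon\downarrow0$. The operator $P$ is strictly hyperbolic on $[-1,-\varepsilon/2]\times Y$. Solve $Pu_\varepsilon=f_\varepsilon$ there, with zero Cauchy data at $x=-\varepsilon/2$. The solution vanishes for $x\ge-\varepsilon$, so it extends by zero to a smooth solution on $X$. Thus every $f_\varepsilon$ is in the range.

**Injectivity.** Let $u\in\mathscr X_s$ satisfy $Pu=0$. By (13), it suffices to show that $u=0$ on $M$.

The density $d\nu=\rho^{n+2}d\mathrm{vol}_g$ equals $\frac12J^2dx\,d\mathrm{vol}_{h(0)}$ in the collar, and this formula extends it to a smooth positive density on $X$. Let $P^t$ be the bilinear transpose of $P$ with respect to $d\nu$. By (1) and (10),
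$$\begin{aligned}P^t&=x^\sigma Px^{-\sigma}&&\text{on }M,\\ \tfrac14JP^tJ^{-1}&=-\partial_x(x\partial_x-\sigma)+A&&\text{on }(-1,1)\times Y.\end{aligned}\tag{19}$$

Given $\phi\in C_c^\infty(M)$, use (18) to find $w\in C^\infty(X)$ with $Pw=x^{-\sigma}\phi$ on $M$. Put $W=x_+^\sigma w$. By (19), $P^tW=\phi$ away from $x=0$. Since $\operatorname{Re}\sigma>0$, the function
$$(x\partial_x-\sigma)(JW)=x_+^{\sigma+1}\partial_x(Jw)$$
is $C^1$, and $A(JW)$ is continuous. So $P^tW$ is continuous across $x=0$, and $P^tW=\phi$ on all of $X^\circ$.

The function $W$ has compact support in $X^\circ$. The Fourier transform of $x_+^\sigma$ times a cutoff is $O(|\xi|^{-\operatorname{Re}\sigma-1})$. Hence $W\in H^r$ for every $r<\operatorname{Re}\sigma+\frac12$, and in particular $W\in H^{-s}$.

By Friedrichs' lemma, choose smooth $u_j\to u$ in $H^{s+1}_{\rm loc}(X^\circ)$ with $Pu_j\to0$ in $H^s_{\rm loc}(X^\circ)$. Then, as distributional pairings,
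$$\int u\phi\,d\nu=\lim_j\int u_j\,P^tW\,d\nu=\lim_j\int(Pu_j)\,W\,d\nu=0.$$
Thus $u=0$ on $M$, and $u=0$ by (13). This proves Theorem 2. ∎

**Remark.** The inverses in Theorem 2 for different $s$ agree on their common domain, so they preserve $C^\infty(X)$. By (8), (A) and analytic continuation, formula (9) also holds with these inverses, if one extends $\rho^{-\zeta-2}f$ by zero to $X$ and restricts the solution to $M$. This is the representation of the resolvent in [Zw, §7].
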